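\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\ola}{\mathbf{1}_\la}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the sharp pointwise Weyl law]{A short proof of the sharp pointwise Weyl law for Schr\"odinger operators with singular potentials on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Zhang proved that a potential with a singularity $|x|^{-2+\eta}$, $0<\eta<1$, produces an error of exact order $\la^{n-\eta}$ in the pointwise Weyl law on the flat torus $\T^n$, for every $n\ge2$. We give a short and elementary proof of their theorem. The spectral projection is replaced by an average of finitely many resolvents, and these are expanded in Born series in the Fourier basis. One lattice sum controls every term of the series. The proof needs no wave equation, heat kernel bound, eigenfunction estimate or arithmetic information.
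\end{abstract}
\maketitle

Let $n\ge2$, and let $M=\T^n=\R^n/2\pi\Z^n$ carry the flat metric $g$. The functions $(2\pi)^{-n/2}e^{ij\cdot x}$, $j\in\Z^n$, form an orthonormal eigenbasis of $-\Delta_g$, with eigenvalues $|j|^2$. The pointwise Weyl law for $-\Delta_g$ therefore amounts to Gauss's estimate
\begin{equation}\label{gauss}
\#\{j\in\Z^n:|j|<r\}=\omega_nr^n+O(1+r^{n-1}),\qquad r>0,
\end{equation}
where $\omega_n$ is the volume of the unit ball. Its analogue on closed manifolds goes back to Avakumovi\'c \cite{Av}, Levitan \cite{Le} and H\"ormander \cite{Ho}.

Now let $H_V=-\Delta_g+V$, with $V$ real-valued and in the Kato class $\mathcal K(M)$. This class contains $L^p(M)$ for $p>n/2$. The operator $H_V$ is self-adjoint and bounded below, with form domain $H^1(M)$, discrete spectrum and continuous eigenfunctions; see \cite{Si}, \cite{BSS}. Adding a constant to $V$ only shifts the spectral parameter $\la^2$, which changes the Weyl term below by $O(\la^{n-2})$. So we may assume that $H_V\ge1$. Let $\{e_{\tau_\ell}\}$ be an orthonormal eigenbasis with $H_Ve_{\tau_\ell}=\tau_\ell^2e_{\tau_\ell}$, let $P_V=\sqrt{H_V}$, and put
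\[
\ola(P_V)(x,x)=\sum_{\tau_\ell\le\la}|e_{\tau_\ell}(x)|^2,\qquad
R(\la,x)=\ola(P_V)(x,x)-(2\pi)^{-n}\omega_n\la^n .
\]

On any closed manifold, Huang--Sogge \cite{HS} showed that the integral of $R(\la,\cdot)$ is $O(\la^{n-1})$ for all $V\in\mathcal K(M)$; see \cite{HWZ} for manifolds with boundary. Frank--Sabin \cite{FS} discovered, in dimension three, that the corresponding pointwise bound can fail. In all dimensions, Huang--Zhang \cite{HZ1} proved the uniform bounds $R=o(\la^n)$ for $V\in\mathcal K(M)$ and $R=O(\la^{n-1})$ for $V\in L^n(M)$. They then established the sharpness of both bounds through the following result, the main theorem of \cite{HZ2}.

\begin{theorem}\label{thm}
Let $n\ge2$, $M=\T^n$, $x_0\in M$ and $0<\eta<1$. Let
\[
V(x)=\rho(d_g(x,x_0))\,d_g(x,x_0)^{-2+\eta},
\]
where $\rho\in C_0^\infty((-\pi,\pi))$ is real-valued and $\rho(0)\neq0$. Then, for all sufficiently large $\la$,
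\[
|R(\la,x_0)|\gs\la^{n-\eta}\qquad\text{and}\qquad\sup_{x\in M}|R(\la,x)|\approx\la^{n-\eta}.
\]
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{thm}.

\begin{remark}
The proof also shows that $R(\la,x_0)$ and $\rho(0)$ have opposite signs, and that the upper bound holds for every real $V\in\mathcal K(M)$ whose Fourier coefficients are $O((1+|q|)^{-n+2-\eta})$. It does rely on this pointwise decay, and we do not treat the additional $L^p$ perturbations mentioned in a remark of \cite{HZ2}.
\end{remark}

We know of two earlier proofs. That of Frank--Sabin covers general three-dimensional manifolds, for $\rho$ constant near $0$. It combines a perturbation series for the resolvent at negative energies with a refined Tauberian theorem. The proof in \cite{HZ2} covers all dimensions and applies Duhamel's formula twice to the wave equation. This leaves a remainder in which the eigenfunctions of $H_V$ still appear. That remainder is estimated through a long case analysis, using the spectral projection bounds of \cite{BSS}, the heat kernel bounds of \cite{LY}, \cite{Stu}, and pseudo-differential operators. The first-order term is treated with the help of bounds from \cite{BR} for lattice points on spherical caps.

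Our approach is to expand to all orders, so that the eigenfunctions of $H_V$ never have to be estimated. We approximate the indicator function of $[0,\la^2]$ by
\[
h(s)=\frac1{1+(s/\la^2)^N},\qquad N\approx\la .
\]
This choice has three advantages. First, $h(H_V)$ is an average of $N$ resolvents, and the Born series of each one converges by a single lattice sum estimate (Lemma \ref{sum}). Second, the rapid decay of $h$ in the complex plane makes the averaged series converge absolutely on the diagonal (Lemma \ref{key}). Third, the indicator function can be bounded above and below by such functions, so no Tauberian theorem is needed. The terms of order two and higher add up to $O(\la^{n-2\eta})$. The corresponding bound in \cite{HZ2} is $O(\la^{n-\frac32\eta+\varepsilon})$, and the exponent $n-2\eta$ was suggested there heuristically.

Several ingredients are borrowed. We follow \cite{HZ2} in isolating the first-order term and in bounding it from below through the sign of the Fourier coefficients of $V$. The function $h$ is the Butterworth filter. It arises when the trapezoidal rule is applied to Cauchy's integral for a spectral projection, and it is familiar in numerical linear algebra \cite{AKT}, \cite{AT}. Weyl remainders were derived from resolvents near the real axis by Agmon--Kannai \cite{AK}, using a formula of Pleijel \cite{Pl}. At negative energies, a Euclidean analogue of Lemma \ref{sum} appears in Yserentant's work \cite{Ys} on the regularity of Coulomb eigenfunctions.

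Section 1 sets up the expansion and deduces Theorem \ref{thm} from Propositions \ref{prop1} and \ref{prop2}, which are proved in Sections 2 and 3. We write $A\ls B$ for $A\le CB$, and $A\approx B$ for $A\ls B\ls A$. Constants may depend on $n$, $V$ and the exponents $\eta,\sigma$, but never on $\la$, $N$, $x$ or the order $m$ of a term in the expansion.

\section{Proof of Theorem \ref{thm}}

After a translation, $x_0=0$. For $q\in\Z^n$ and $0<\sigma<1$, set
\[
v(q)=(2\pi)^{-n}\int_MV(x)e^{-iq\cdot x}\,dx,\qquad w_\sigma(q)=(1+|q|)^{-n+2-\sigma}.
\]
Multiplication by $V$ has the matrix $v(j-k)$ in the Fourier basis. We begin with two lemmas. The first is standard.

\begin{lemma}[Fourier coefficients]\label{four}
There is a constant $\gamma\ne0$, of the same sign as $\rho(0)$, such that
\[
v(q)=\gamma\,w_\eta(q)+O\big((1+|q|)^{-n+1-\eta}\big).
\]
In particular, $|v(q)|\le C_V\,w_\eta(q)$ for some constant $C_V$.
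\end{lemma}

\begin{proof}
We may take $q\ne0$, so a constant added to $V$ plays no role. By the support condition on $\rho$, the number $(2\pi)^nv(q)$ is the value at $q$ of the Euclidean Fourier transform of
\[
\rho(|x|)|x|^{-2+\eta}=\rho(0)|x|^{-2+\eta}+W(x).
\]
Here $|\partial^\alpha W(x)|\le C_\alpha|x|^{-1+\eta-|\alpha|}$ for $x\neq0$. Since $0<2-\eta<n$, the Fourier transform of $|x|^{-2+\eta}$ is a positive multiple of $|\xi|^{-n+2-\eta}$; see \cite[Ch.~V, \S1]{St}. Split $W$ smoothly into pieces supported where $|x|\approx2^\ell$, $\ell\in\Z$. Integration by parts in each piece gives, for $\xi\ne0$,
\[
|\hat W(\xi)|\ls\sum_{\ell\in\Z}2^{\ell(n-1+\eta)}(1+2^\ell|\xi|)^{-n}\ls|\xi|^{-n+1-\eta}.
\]
Finally, $|q|^{-n+2-\eta}=w_\eta(q)+O(|q|^{-n+1-\eta})$.
\end{proof}

\begin{lemma}[The lattice sum]\label{sum}
Let $0<\sigma<1$, $\la\ge1$, and $z=\la^2e^{i\theta}$ with $\la^{-1}\le|\theta|\le\pi$. Then
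\[
A_\sigma(z):=\sup_{j\in\Z^n}\sum_{k\in\Z^n}\frac{w_\sigma(j-k)}{|z-|k|^2|}\ls\la^{-\sigma}\log\frac{2\pi}{|\theta|}.
\]
\end{lemma}

\begin{proof}
For $r=1,2,\dots$, let $\Omega_r=\{k\in\Z^n:r-1\le|k|<r\}$. We claim that
\begin{equation}\label{shell}
\sum_{k\in\Omega_r}w_\sigma(j-k)\ls r^{1-\sigma}\qquad\text{uniformly in }j.
\end{equation}
By symmetry, it is enough to sum over those $k=(k',k_n)\in\Omega_r$ with $|k_n|\ge|k|/\sqrt n$. If $k=(k',a)$ and $\tilde k=(k',b)$ are two such points, then
\[
|a^2-b^2|\le|k|+|\tilde k|\le\sqrt n\,(|a|+|b|),
\]
so $||a|-|b||\le\sqrt n$. Each $k'$ therefore occurs $O(1)$ times, and the sum is
\[
\ls\sum_{k'\in\Z^{n-1},\ |k'|<r}(1+|j'-k'|)^{-n+2-\sigma}.
\]
The terms with $|j'-k'|\le r$ contribute $O(r^{1-\sigma})$, because $\sigma<1$. There are $O(r^{n-1})$ other terms, each at most $r^{-n+2-\sigma}$. This proves \eqref{shell}.

For $k\in\Omega_r$, since $\la|\theta|\ge1$, we have
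\[
|z-|k|^2|=\big|\la e^{i\theta/2}-|k|\big|\,\big|\la e^{i\theta/2}+|k|\big|\gs(|r-\la|+\la|\theta|)(r+\la).
\]
Hence
\[
A_\sigma(z)\ls\sum_{r\le2\la}\frac{\la^{-\sigma}}{|r-\la|+\la|\theta|}+\sum_{r>2\la}r^{-1-\sigma}\ls\la^{-\sigma}\log\frac{2\pi}{|\theta|}.\qedhere
\]
\end{proof}

From now on $\la$ is large, and $N$ is any even integer in $[\la/2,2\la]$. Let $Z$ be the set of the $N$ solutions of $z^N=-\la^{2N}$. By partial fractions,
\begin{equation}\label{h}
h(s):=\frac1{1+(s/\la^2)^N}=\frac1N\sum_{z\in Z}\frac z{z-s}.
\end{equation}
The points of $Z$ are $\la^2e^{i\theta}$ with $\theta=\pm\frac\pi N,\pm\frac{3\pi}N,\dots,\pm\frac{(N-1)\pi}N$, so Lemma \ref{sum} applies to all of them. Since every power of $\log(2\pi/\theta)$ is decreasing and integrable on $(0,\pi]$, we obtain
\begin{equation}\label{avg}
\max_{z\in Z}A_\sigma(z)\ls\la^{-\sigma}\log\la,\qquad
\frac1N\sum_{z\in Z}A_\sigma(z)^p\ls\la^{-p\sigma}\quad(p=2,3).
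\end{equation}
In particular, we may assume that $\la$ is so large that
\begin{equation}\label{small}
C_VA_\eta(z)\le\tfrac16\qquad\text{for all }z\in Z.
\end{equation}

Next we expand the resolvents. Fix $z\in Z$, and let $G$ be the Fourier multiplier with symbol $(z-|k|^2)^{-1/2}$, for any choice of the square roots. It is an isomorphism $H^{-1}\to L^2$ and $L^2\to H^1$. Let $B=GVG$. Schur's test with the weights $|z-|k|^2|^{-1/2}$ shows that the matrix of $B$, and even the matrix of its absolute values, has norm at most $C_VA_\eta(z)<1$ on $\ell^2$. We have $z-H_V=G^{-1}(I-B)G^{-1}$ as maps from $H^1$ to $H^{-1}$, and hence
\[
(z-H_V)^{-1}=\sum_{m\ge0}GB^mG
\]
in the operator norm of $L^2$. Multiply by $z/N$ and sum over $z\in Z$. By \eqref{h}, the $(j,k)$ entry of the matrix of $h(H_V)$ is
\begin{equation}\label{matrix}
\sum_{m\ge0}\ \sum_{\substack{j_0,\dots,j_m\in\Z^n\\ j_0=j,\ j_m=k}}D(j_0,\dots,j_m)\prod_{\nu=1}^mv(j_{\nu-1}-j_\nu),
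\end{equation}
where
\begin{equation}\label{D}
D(j_0,\dots,j_m)=\frac1N\sum_{z\in Z}z\prod_{\nu=0}^m\frac1{z-|j_\nu|^2}.
\end{equation}
Accordingly, we define
\[
R_m(\la,x)=(2\pi)^{-n}\sum_{j_0,\dots,j_m\in\Z^n}D(j_0,\dots,j_m)\,e^{i(j_0-j_m)\cdot x}\prod_{\nu=1}^mv(j_{\nu-1}-j_\nu),
\]
suppressing the dependence on $N$.

The term $R_0=(2\pi)^{-n}\sum_jh(|j|^2)$ gives the Weyl term. Indeed, for $0<t<1$ we have $h(|j|^2)>t$ exactly when $|j|<\la(t^{-1}-1)^{1/(2N)}$. Also,
\[
\int_0^1(t^{-1}-1)^a\,dt=\Gamma(1+a)\Gamma(1-a)=1+O(a),\qquad 0\le a\le\tfrac12 .
\]
Integrating \eqref{gauss} in $t$ and using $N\approx\la$, we get
\begin{equation}\label{R0}
R_0=(2\pi)^{-n}\omega_n\la^n+O(\la^{n-1}).
\end{equation}
The other terms are described by the next two propositions.

\begin{proposition}\label{prop1}
The series $R_1$ converges absolutely and is real-valued. It satisfies
\[
\sup_{x\in M}|R_1(\la,x)|\ls\la^{n-\eta}\qquad\text{and}\qquad-\rho(0)R_1(\la,0)\gs\la^{n-\eta}.
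\]
\end{proposition}

\begin{proposition}\label{prop2}
The series $\sum_{m\ge2}R_m$ converges absolutely as a sum over all of $m,j_0,\dots,j_m$, and
\[
\sup_{x\in M}\sum_{m\ge2}|R_m(\la,x)|\ls\la^{n-2\eta}.
\]
\end{proposition}

Let us deduce the theorem. By \eqref{R0} and the two propositions, the entries \eqref{matrix} are absolutely summable over $(j,k)$. So $h(H_V)$ has a continuous kernel, whose value at $(x,x)$ is $\sum_mR_m(\la,x)$. By Mercer's theorem, the continuous kernel of a nonnegative operator agrees at every point with its eigenfunction expansion. Thus, uniformly in $x$,
\begin{equation}\label{smooth}
\sum_\ell h(\tau_\ell^2)|e_{\tau_\ell}(x)|^2=(2\pi)^{-n}\omega_n\la^n+R_1(\la,x)+O(\la^{n-2\eta}+\la^{n-1}).
\end{equation}

It remains to pass to the sharp cutoff. Take the even integer $N\in[\la,\la+2)$, and let
\[
\la_\pm=\la^{1\pm1/(2N)}=\la+O(\log\la).
\]
Let $h_\pm$ be the function \eqref{h} with parameters $\la_\pm$ and $N$. In terms of $u=(s/\la^2)^N$, we have $h_+(s)=\la/(\la+u)$ and $h_-(s)=1/(1+\la u)$. Since $1+\la u\ge\la+u$ when $u\ge1$, it follows that
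\[
h_-(s)-\la^{-1}h_+(s)\le\mathbf 1_{[0,\la^2]}(s)\le(1+\la^{-1})h_+(s),\qquad s\ge0.
\]
Put $s=\tau_\ell^2$, multiply by $|e_{\tau_\ell}(x)|^2$, sum over $\ell$, and apply \eqref{smooth} to $h_\pm$. The terms carrying the factor $\la^{-1}$ contribute $O(\la^{n-1})$, and $\la_\pm^n=\la^n+O(\la^{n-1}\log\la)$. Therefore
\[
R_1(\la_-,x)-CE(\la)\le R(\la,x)\le R_1(\la_+,x)+CE(\la),
\]
where $E(\la)=\la^{n-2\eta}+\la^{n-1}\log\la=o(\la^{n-\eta})$. Proposition \ref{prop1} now gives
\[
\sup_{x\in M}|R(\la,x)|\ls\la^{n-\eta}\qquad\text{and}\qquad-\rho(0)R(\la,0)\gs\la^{n-\eta}
\]
for all large $\la$. This proves Theorem \ref{thm}.

\section{Proof of Proposition \ref{prop1}}

For $m\ge1$ and $0<\sigma<1$, let
\[
S_m(\sigma)=\sum_{j_0,\dots,j_m\in\Z^n}|D(j_0,\dots,j_m)|\prod_{\nu=1}^mw_\sigma(j_{\nu-1}-j_\nu).
\]
By Lemma \ref{four}, the series $R_m$ is dominated term by term by $C_V^mS_m(\eta)$. Both propositions rest on the following estimate.

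\begin{lemma}\label{key}
We have
\[
S_m(\sigma)\ls(m+1)\,3^m\,\la^{n+\sigma}\,\frac1N\sum_{z\in Z}A_\sigma(z)^{m+1}.
\]
\end{lemma}

\begin{proof}
Let $\mu=\min_\nu|j_\nu|$. We first show that
\begin{equation}\label{Dbound}
|D(j_0,\dots,j_m)|\ls3^m\la^{n+\sigma}(1+\mu)^{-n+2-\sigma}\,\frac1N\sum_{z\in Z}\prod_{\nu=0}^m\frac1{|z-|j_\nu|^2|}.
\end{equation}
If $\mu\le2\la$, this is the triangle inequality in \eqref{D}, because then $|z|=\la^2\ls\la^{n+\sigma}(1+\mu)^{-n+2-\sigma}$.

If $\mu>2\la$, the circle $|\zeta|=\mu^2/2$ encloses $Z$ and none of the points $|j_\nu|^2$. The residue of $h$ at $z\in Z$ is $-z/N$, so
\[
D(j_0,\dots,j_m)=-\frac1{2\pi i}\oint_{|\zeta|=\mu^2/2}h(\zeta)\prod_{\nu=0}^m\frac1{\zeta-|j_\nu|^2}\,d\zeta .
\]
On this circle, $|h(\zeta)|\le2(2\la^2/\mu^2)^N$, and $|\zeta-|j_\nu|^2|\ge\frac12|j_\nu|^2\ge\frac13|z-|j_\nu|^2|$ for every $z\in Z$. Hence, for every $z\in Z$,
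\[
|D(j_0,\dots,j_m)|\le2\cdot3^{m+1}\la^2\Big(\frac{2\la^2}{\mu^2}\Big)^{N-1}\prod_{\nu=0}^m\frac1{|z-|j_\nu|^2|}.
\]
Since $2\la^2/\mu^2\le\la/\mu<1$ and $N-1\ge n-2+\sigma$, averaging over $z$ gives \eqref{Dbound}.

Now $(1+\mu)^{-n+2-\sigma}\le\sum_{p=0}^mw_\sigma(j_p)$. So it suffices to check that, for each $p$ and $z$,
\[
\sum_{j_0,\dots,j_m}w_\sigma(j_p)\prod_{\nu=1}^mw_\sigma(j_{\nu-1}-j_\nu)\prod_{\nu=0}^m\frac1{|z-|j_\nu|^2|}\le A_\sigma(z)^{m+1}.
\]
Sum successively over $j_0,\dots,j_{p-1}$, then over $j_m,\dots,j_{p+1}$, and last over $j_p$. Each of these $m+1$ sums is at most $A_\sigma(z)$, by the definition of $A_\sigma(z)$.
\end{proof}

Lemma \ref{key} with $m=1$ and \eqref{avg} with $p=2$ give
\begin{equation}\label{S1}
S_1(\sigma)\ls\la^{n-\sigma},\qquad0<\sigma<1.
\end{equation}
Taking $\sigma=\eta$, we obtain the absolute convergence and the upper bound in Proposition \ref{prop1}.

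By \eqref{h} and \eqref{D},
\[
D(j,k)=\frac{h(|j|^2)-h(|k|^2)}{|j|^2-|k|^2},
\]
which is read as $h'(|j|^2)$ when $|j|=|k|$. This is real and symmetric in $j,k$, and $v(-q)=\overline{v(q)}$, so $R_1$ is real. Moreover $D(j,k)\le0$, because $h$ decreases on $[0,\infty)$. Fix $\sigma\in(\eta,1)$. Lemma \ref{four} gives $v=\gamma w_\eta+O(w_\sigma)$, and so, by \eqref{S1},
\[
(2\pi)^nR_1(\la,0)=\sum_{j,k}D(j,k)v(j-k)=-\gamma S_1(\eta)+O(\la^{n-\sigma}).
\]
To bound $S_1(\eta)$ from below, keep only the pairs with $|j|\le\la/2$ and $2\la\le|k|\le3\la$. There are $\approx\la^{2n}$ of them. Each satisfies $h(|j|^2)-h(|k|^2)\ge\frac12$, so that $|D(j,k)|\gs\la^{-2}$, and each satisfies $w_\eta(j-k)\gs\la^{-n+2-\eta}$. Thus $S_1(\eta)\gs\la^{n-\eta}$. Since $\gamma\rho(0)>0$ and $\sigma>\eta$, the lower bound in Proposition \ref{prop1} follows.

\section{Proof of Proposition \ref{prop2}}

By \eqref{small}, we have $3C_VA_\eta(z)\le\frac12$ for every $z\in Z$. Lemma \ref{key} and \eqref{avg} with $p=3$ therefore give
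\begin{align*}
\sum_{m\ge2}C_V^mS_m(\eta)
&\ls\frac{\la^{n+\eta}}N\sum_{z\in Z}A_\eta(z)\sum_{m\ge2}(m+1)\big(3C_VA_\eta(z)\big)^m\\
&\ls\frac{\la^{n+\eta}}N\sum_{z\in Z}A_\eta(z)^3\ls\la^{n-2\eta}.
\end{align*}
The left side dominates $\sum_{m\ge2}R_m(\la,x)$ term by term, for every $x$. This proves Proposition \ref{prop2}.

\end{document}
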